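\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\renewcommand{\S}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Immortality and corner formation]{Immortality and corner formation for scale-critical curve diffusion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curve diffusion flow, elastic flow, Lyapunov functional, self-shrinker, finite-time singularity}
\subjclass[2020]{53E40, 35B44, 35C06, 35K55}

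\begin{abstract}
We study the lifespan of closed planar curves moving with normal velocity $-(k_{ss}+ck^3)$. For all $c$ in an interval around $\frac12$ we construct a nonlocal Lyapunov functional comparable to the bending energy, and deduce that every solution exists for all time. The bending energy itself is monotone only for $c=\frac12$. We then show that, for positive $c$, convex self-shrinkers asymptotic to a wedge exist if and only if $c>2$. For every $c>2$ we use them to produce smooth strictly convex closed curves that develop corners in finite time. These results address two problems of Miura and Wheeler: the set of parameters for which all closed solutions are immortal contains a neighbourhood of $\frac12$ and is contained in $[\frac29,2]$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a geometric flow is whether smooth data can become singular. For fourth-order flows of curves, the usual way to exclude this for arbitrary data is to show that the bending energy stays bounded, and such a bound usually comes from a gradient-flow structure. It is natural to ask whether global regularity survives when that structure is destroyed by a term of the same scaling as the principal part.

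Miura and Wheeler \cite{MW26} introduced a model family in which this question can be tested, the \emph{critical curve diffusion flow}
\begin{equation}\label{CCDF}\tag{CCDF}
\partial_t\gamma=-FN,\qquad F:=k_{ss}+ck^3,\qquad c\in\R.
\end{equation}
Here $\gamma:\S\times[0,T)\to\R^2$ is a smooth family of immersions with arclength $s$, unit normal $N$ (the tangent rotated anticlockwise by $\pi/2$), and curvature $k=\IP{\gamma_{ss}}{N}$. We always take $T$ maximal and call the solution \emph{immortal} if $T=\infty$. We write $L$ for the length and
\[
E(\gamma):=\int_\gamma k^2\,ds
\]
for the bending energy.

For $c=\frac12$, equation \eqref{CCDF} is the gradient flow of $\frac12E$, and Dziuk, Kuwert and Sch\"atzle \cite{DKS02} proved that every solution is immortal. For $c=0$ it is the curve diffusion flow, which has singular solutions \cite{Ch03,EGMWW15}. For $c<0$ every solution is singular \cite{CWW23,MW26}. For the remaining parameters, the dynamical results of \cite{MW26} concern curves close to circles. That paper asks whether, for $c>0$ with $c\ne\frac12$, all solutions are immortal \cite[Problem 4.2]{MW26}, and whether there is a general Lyapunov functional \cite[Problem 4.3]{MW26}.

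We show that both answers are positive on an interval around $\frac12$, and that immortality fails for every $c>2$, even for convex initial curves.

\subsection{A Lyapunov functional and immortality}

Our first theorem places no restriction on the energy, length or turning number of the initial curve.

\begin{thm}\label{thm:immortal}
There is $\varepsilon_0>0$ such that the following holds whenever $|c-\frac12|\le\varepsilon_0$. There is a functional $\mathcal E_c$ on smooth closed immersed planar curves, invariant under isometries and reparametrisations, such that
\[
\mathcal E_c(\rho\gamma)=\rho^{-1}\mathcal E_c(\gamma)\quad(\rho>0),\qquad \tfrac14E\le\mathcal E_c\le E,
\]
and such that along every solution of \eqref{CCDF}
\[
\frac{d}{dt}\mathcal E_c(\gamma)\le-\frac12\int_\gamma(k_{ss}+ck^3)^2\,ds.
\]
Every solution is immortal, has bounded bending energy, and satisfies $L\to\infty$ as $t\to\infty$.
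\end{thm}

The difficulty comes from the nonzero solutions of $k_{ss}+ck^3=0$ on the line. They are periodic, and we call them \emph{waves}. A closed curve may contain arbitrarily many periods of waves, at many different scales. Consequently the error term $(c-\frac12)\int k^3F\,ds$ in the evolution of $\frac12E$ cannot be absorbed by the dissipation $\int F^2\,ds$, however small $|c-\frac12|$ is.

\begin{rem}\label{rem:not_monotone}
In fact $E$ is not monotone for any $c\neq\frac12$. Choose $c'>0$ strictly between $c$ and $\frac12$. Take $j$ periods of a wave for the parameter $c'$, together with a copy rotated by $\pi$, and join them by two caps independent of $j$. On the waves, $(k_{ss}+\frac12k^3)F=(\frac12-c')(c-c')k^6\le0$. Hence $\frac{d}{dt}E=-2\int(k_{ss}+\frac12k^3)F\,ds$ is positive at this curve when $j$ is large.
\end{rem}

\subsection{Formation of corners}

We next turn to singularities. Let $h:=\IP{\Sigma}{N}$ denote the support function of a curve $\Sigma$. A unit-speed curve $\Sigma:\R\to\R^2$ will be called a \emph{corner shrinker} if
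\begin{equation}\label{eq:shrinker}
k_{ss}+ck^3=\tfrac14h,\qquad k>0,\qquad \int_\R k\,ds<\pi,\qquad k,h\to0\ \text{ as }|s|\to\infty.
\end{equation}
Up to reparametrisation, $(-t)^{1/4}\Sigma$ is then a smooth convex solution of \eqref{CCDF} for $t<0$. As $t\nearrow0$ it converges to two rays meeting at exterior angle $\int k\,ds$. We determine exactly which positive parameters admit such a solution.

\begin{thm}\label{thm:shrinker}
Let $c>0$. A corner shrinker exists if and only if $c>2$. For $c>2$ it can be chosen so that $k$ is even, $k$ and all its derivatives decay at a common exponential rate, and $\int k\,ds\le\pi\sqrt{2/c}$.
\end{thm}

\begin{rem}
The threshold has a geometric meaning. The grim reaper, with $k=\sech s$, satisfies $k_{ss}+2k^3=k$. It is therefore a translating solution of \eqref{CCDF} for $c=2$, and its total curvature is exactly $\pi$.
\end{rem}

These singularities are realised by closed curves.

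\begin{thm}\label{thm:blowup}
Let $c>2$, let $\Sigma$ be as in the last sentence of Theorem \ref{thm:shrinker}, and let $\omega\ge1$ be an integer. There is a smooth closed curve with positive curvature and turning number $\omega$ whose evolution under \eqref{CCDF} has $T<\infty$ and the following properties.
\begin{enumerate}
\item As $t\nearrow T$, after reparametrisation, $\gamma(\cdot,t)$ converges uniformly to a piecewise $C^1$ closed curve with exactly $\omega+1$ corners.
\item At each corner $z$, the corresponding arcs of $(T-t)^{-1/4}(\gamma(\cdot,t)-z)$ converge locally smoothly to a rotated copy of $\Sigma$.
\item If $\omega=1$, then $\gamma(\cdot,t)$ is embedded for every $t<T$.
\end{enumerate}
\end{thm}

The lemniscate of Bernoulli shrinks to a point whenever $c<\frac29$; this follows at once from known identities, as we recall in Section \ref{sec:discussion}. We thus arrive at the following picture.

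\begin{cor}\label{cor:range}
Let $\mathcal I$ be the set of $c\in\R$ for which every closed solution of \eqref{CCDF} is immortal. Then
\[
[\tfrac12-\varepsilon_0,\tfrac12+\varepsilon_0]\subset\mathcal I\subset[\tfrac29,2].
\]
\end{cor}

We do not compute $\varepsilon_0$, and the exact determination of $\mathcal I$ remains open.

To prove Theorem \ref{thm:immortal} we add to $\frac12E$ a corrector which makes every wave an exact critical point. On a single wave, a suitable anisotropic length does this. On a general curve we measure the amplitude and direction of the wave seen at each position and scale, and superpose the corresponding anisotropic lengths. The error in the resulting gradient is bounded pointwise by the maximal function of $F$. The idea of building a Lyapunov functional from the stationary equation goes back to Zelenyak \cite{Ze68} and Matano \cite{Ma88}, who obtained local functionals for second-order equations.

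Theorem \ref{thm:shrinker} is proved by shooting. It rests on a second-order equation for a quantity that vanishes on the grim reaper when $c=2$. The closest earlier work is that of Evans, Galaktionov and Williams \cite{EGW06} on self-similar blow-up for $u_t=-u_{xxxx}-(u^3)_{xx}$, which is the formal limit of the equation for $u=\sqrt c\,k$ as $c\to\infty$. For Theorem \ref{thm:blowup} we follow the established strategy of truncating a profile and removing finitely many unstable modes by a topological argument; see \cite{CRS19} for the semilinear heat equation, \cite{St22} for Ricci flow and \cite{LZ24} for mean curvature flow. Here the linearisation is not self-adjoint and barriers are unavailable, so we use $L^2$ estimates for the curvature.

Sections \ref{sec:lyapunov}, \ref{sec:shrinkers} and \ref{sec:closed} contain the proofs of Theorems \ref{thm:immortal}, \ref{thm:shrinker} and \ref{thm:blowup}, respectively. Section \ref{sec:discussion} proves Corollary \ref{cor:range} and lists some questions. Auxiliary notation is local to each section.

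\section{Construction of the Lyapunov functional}\label{sec:lyapunov}

We begin with the standard continuation criterion, which holds for every $c\in\R$.

\begin{lem}\label{lem:continuation}
Along \eqref{CCDF}, for each integer $m\ge1$,
\[
\frac{d}{dt}\int(\partial_s^mk)^2\,ds\le C(m,c)\,E^{2m+5}.
\]
If $T<\infty$, then $E$ is unbounded on $[0,T)$.
\end{lem}

This is proved in \cite[Theorem 3.1 and its proof]{DKS02} for $c=0$. The proof uses only the schematic form of the evolution equations for $\partial_s^mk$, which is the same for all $c$; see \cite[Lemma 3.4]{MW26}, with the normalising term omitted.

Under a normal variation $VN$, the tangent angle $\theta$ and the length element change by $\delta\theta=V_s$ and $\delta\,ds=-kV\,ds$. We write the first variation of a functional $\Psi$ as $\int\nabla\Psi\,V\,ds$; thus $\nabla(\frac12E)=k_{ss}+\frac12k^3$. Regarding $F$ as a periodic function on $\R$, let
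\[
\mathcal MF(s):=\sup_{r>0}\frac1{2r}\int_{s-r}^{s+r}|F|\,ds'.
\]
The main result of this section is the following.

\begin{prop}\label{prop:corrector}
There are a compact neighbourhood $J\subset(0,\infty)$ of $\frac12$ and a constant $C$ with the following property. For each $c\in J$ there is a functional $\Psi$ on smooth closed immersed curves, invariant under isometries and reparametrisations, homogeneous of degree $-1$, and differentiable along smooth families, such that
\[
|\Psi|\le CE\qquad\text{and}\qquad|\nabla\Psi-k^3|\le C\mathcal MF\quad\text{pointwise}.
\]
\end{prop}

In this section, constants $C$ are independent of the curve and of $c\in J$.

\subsection{Waves and anisotropic length}

Set $b:=\sqrt{2c}$. For any smooth angle function $\theta:\R\to\R$, with $k=\theta_s$, direct differentiation shows that
\begin{equation}\label{eq:P}
P:=\Big(\frac b2k^2+ik_s\Big)e^{ib\theta}\qquad\text{satisfies}\qquad P_s=iFe^{ib\theta}.
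\end{equation}
For $c=\frac12$ this is the classical force vector of the elastica, used for example in \cite{AW26}.

On a wave, $P$ is a nonzero constant. Since $Pe^{-ib\theta}$ has nonnegative real part, we may write $P=|P|e^{ib\phi}$ with $|\theta-\phi|\le\pi/(2b)$, and then
\begin{equation}\label{eq:wave}
\frac b2k^2=|P|\cos b(\theta-\phi).
\end{equation}
By \cite[Proposition 2.1]{MW26}, after a shift of $s$ we have $\theta-\phi=\Theta(\sqrt{|P|}\,s)$, where
\[
\Theta(s):=\frac2b\arcsin\Big(\frac1{\sqrt2}\sn\big(\sqrt b\,s;\tfrac12\big)\Big).
\]
The function $\Theta$ is odd and periodic; let $\ell_0$ be its period. The mean of $\cos\Theta$ is positive when $b=1$. We fix $J$ so that it is positive for all $c\in J$.

For $|\vartheta|\le\pi/(2b)$ put
\[
f(\vartheta):=-\int_0^\vartheta\sin(\vartheta-z)\cos(bz)\,dz+a_c\cos\vartheta,
\]
with $a_c$ chosen so that $f(\Theta)$ has mean zero. Extend $f$ to a smooth even $2\pi/b$-periodic function, depending smoothly on $c$. As $f'(\Theta)$ is odd, we have
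\begin{equation}\label{eq:f}
\begin{gathered}
f''+f=-\cos b\vartheta\quad\text{for }|\vartheta|\le\pi/(2b),\\
f(\Theta)\text{ and }f'(\Theta)\text{ have mean zero.}
\end{gathered}
\end{equation}
The gradient of $\int f(\theta-\phi)\,ds$ is $-(f''+f)k$, which on the wave is a multiple of $k^3$ by \eqref{eq:wave}. The two mean-zero conditions will allow $|P|$ and $\phi$ to depend on the curve without changing this gradient.

\subsection{Definition of the corrector}

Fix an even $\eta_0\in C_c^\infty(-1,1)$ with $\eta_0\ge0$ and $\int\eta_0=1$, and set
\[
\eta:=\eta_0*\mathbf 1_{[-1/2,1/2]}*\mathbf 1_{[-1/2,1/2]},\qquad
w_\rho(y):=\frac{\sqrt\rho}{\ell_0}\,\eta\Big(\frac{\sqrt\rho}{\ell_0}y\Big).
\]
The Fourier transform of $\eta$ has a double zero at every nonzero multiple of $2\pi$. Hence, for every smooth $g$ of period $\ell_0/\sqrt\rho$ and mean zero,
\begin{equation}\label{eq:kernel}
\int w_\rho\,g\,dy=\int(\partial_\rho w_\rho)\,g\,dy=0.
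\end{equation}
Choose $M$ and an even $\xi\in C_c^\infty(-M,M)$ such that $0\le\xi\le1$, and $\xi=1$ both on $[-1,1]$ and on the support of $w_\rho$ for all $\rho\in[1,2]$ and $c\in J$.

For a smooth function $\vartheta$ on $[-M,M]$, with $\kappa=\vartheta'$, define $\mathbf q(\vartheta):=(\zeta,\mathsf e)\in\mathbb C\times\R\cong\R^3$ by
\[
\zeta:=\int\Big(\frac{3b}2\eta_0\kappa^2-i\eta_0'\kappa\Big)e^{ib\vartheta}\,dy,\qquad
\mathsf e:=\int\xi^3\kappa^2\,dy.
\]
We abbreviate this as $\mathbf q=\int\mathbf Q(y,\vartheta,\kappa)\,dy$. We shall apply it to the \emph{windows} $\theta_{s,r}(y):=\theta(s+ry)$ of an angle function. Integration by parts gives
\begin{equation}\label{eq:zeta}
\zeta(\theta_{s,r})=r^2\int\eta_0(y)P(s+ry)\,dy.
\end{equation}
By \eqref{eq:wave}, a window of a wave with $|\zeta|\le2$ has $\mathsf e\le A:=\max_{c\in J}8M/b$.

Choose $\chi\in C_c^\infty(1,2)$, a multiple of a fixed function, with $\int\chi(\rho)\rho^{-2}\,d\rho=4/b$. Choose a smooth $\tilde\chi$ equal to $1$ on $(-\infty,A+1]$ and to $0$ on $[A+2,\infty)$. The function
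\[
W(y,\vartheta,\mathbf q):=\chi(|\zeta|)\,\tilde\chi(\mathsf e)\,w_{|\zeta|}(y)\,f\big(\vartheta-b^{-1}\arg\zeta\big)
\]
is well defined and smooth, with bounded derivatives, because $f$ is $2\pi/b$-periodic. Define
\begin{equation}\label{eq:Psi}
\Xi(\vartheta):=\int W\big(y,\vartheta(y),\mathbf q(\vartheta)\big)\,dy,\qquad
\Psi(\gamma):=\int_0^\infty\!\!\int_0^L\Xi(\theta_{s,r})\,ds\,\frac{dr}{r^3},
\end{equation}
where $\theta:\R\to\R$ is the tangent angle of $\gamma$ lifted to the universal cover. Since $\Xi$ is unchanged when a constant is added to $\vartheta$, the integrand is $L$-periodic in $s$. It is also unchanged under $\vartheta\mapsto-\vartheta$ and $y\mapsto-y$. This gives the invariances in Proposition \ref{prop:corrector}, and the homogeneity is clear.

Call a window \emph{active} if $1\le|\zeta|\le2$ and $\mathsf e\le A+2$. The functional $\Xi$ vanishes near every inactive window. If $\theta_{s,r}$ is active, then the definitions of $\zeta$ and $\mathsf e$ give
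\begin{equation}\label{eq:active}
C^{-1}\le r\int_{s-r}^{s+r}k^2\,ds'\le \mathsf e(\theta_{s,r})\le C.
\end{equation}
For a smooth closed curve the active scales $r$ therefore lie in a compact subset of $(0,\infty)$, locally uniformly along smooth families. So $\Psi$ is finite and may be differentiated under the integral sign.

The active windows containing a point $s_0$ are indexed by
\[
\mathcal A(s_0):=\{(y,r):\ |y|\le M,\ \theta_{s_0-ry,r}\text{ is active}\}.
\]
The next lemma says that essentially only one scale contributes at each point.

\begin{lem}\label{lem:overlap}
If $(y_1,r_1),(y,r)\in\mathcal A(s_0)$ and $r_1\le r$, then $\xi^3(y)\le Cr_1/r$. Moreover, $|\Psi|\le CE$.
\end{lem}

\begin{proof}
Let $I$ be the interval of radius $r_1$ about $s_0-r_1y_1$. By \eqref{eq:active},
\[
\int_Ik^2\,ds\ge\frac1{Cr_1},\qquad\int_I\xi^3\Big(y+\frac{s-s_0}r\Big)k^2\,ds\le\frac Cr.
\]
So the weight in the second integral is at most $Cr_1/r$ at some point of $I$. Since $|s-s_0|\le(M+1)r_1$ on $I$ and $\xi^3$ is Lipschitz, the first claim follows.

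Letting $r_1$ tend to the infimum of the scales in $\mathcal A(s_0)$, we obtain $\iint_{\mathcal A(s_0)}\xi^3\,dy\,dr/r\le C$. On active windows $|\Xi|\le C\mathsf e$ by \eqref{eq:active}. Hence Fubini's theorem gives
\[
|\Psi|\le C\int_0^Lk^2(s_0)\iint_{\mathcal A(s_0)}\xi^3(y)\,dy\,\frac{dr}r\,ds_0\le CE.\qedhere
\]
\end{proof}

\subsection{The first variation}

For a given window $\vartheta$, set
\[
\mathbf m:=\int\partial_{\mathbf q}W\,dy,\qquad
\Phi(y,\cdot,\cdot):=W(y,\cdot,\mathbf q)+\mathbf m\cdot\mathbf Q(y,\cdot,\cdot),
\]
with $\mathbf q$ and $\mathbf m$ frozen at their values for this window. Then $|\mathbf m|\le C$, and the chain rule gives $\delta\Xi=\int(\Phi_\vartheta\,\delta\vartheta+\Phi_\kappa\,\delta\vartheta')\,dy$. Subscripts on $\Phi$ denote partial derivatives, and primes denote total derivatives in $y$.

Consider a normal variation $VN$. Let the centre $s$ of the window move with the curve, keep $r$ fixed, and put $v(y):=V(s+ry)/r$. Since $y$ measures arclength from the centre,
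\[
\delta\vartheta=v'+\kappa\int_0^y\kappa v\,dz.
\]
Using $\Phi_\vartheta\kappa+\Phi_\kappa\kappa'=\Phi'-\Phi_y$ and integrating by parts, we find $\delta\Xi=\int\mathfrak g[\vartheta]\,v\,dy$, where
\begin{equation}\label{eq:g}
\mathfrak g[\vartheta](y):=(\Phi_\kappa)''-(\Phi_\vartheta)'+\kappa^2\Phi_\kappa-\kappa\Phi-\kappa\int_y^{M\sgn y}\Phi_y\,dz.
\end{equation}
Including the variation of $ds$ in \eqref{eq:Psi} and substituting $s_0=s+ry$, we obtain $\nabla\Psi(s_0)=\int_0^\infty\mathcal G_r(s_0)\,dr$ with
\begin{equation}\label{eq:Gr}
\mathcal G_r(s_0):=r^{-4}\int_{-M}^M\mathfrak g[\theta_{s_0-ry,r}](y)\,dy-r^{-3}\,\Xi(\theta_{s_0,r})\,k(s_0).
\end{equation}
This expression makes sense for any smooth $\theta:\R\to\R$, closed or not.

\begin{lem}\label{lem:exact}
On every wave, $\int_0^\infty\mathcal G_r\,dr=k^3$.
\end{lem}

\begin{proof}
Fix $r$. By \eqref{eq:zeta}, $\zeta=r^2P$ for every centre, and each window has period $\ell_0/\sqrt{|\zeta|}$. So \eqref{eq:f} and \eqref{eq:kernel} give $\Xi=0$ and $\mathbf m=0$. Hence $\Phi=\chi\,w(y)f(\vartheta-\phi)$, where $\chi=\chi(r^2|P|)$ and $w=w_{r^2|P|}$ do not depend on the centre. With $f,f',f''$ evaluated at $\theta(s_0)-\phi$ in the first line,
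\begin{align*}
\mathfrak g[\theta_{s_0-ry,r}](y)={}&-\chi\,w(y)\,rk(s_0)(f''+f)-\chi\,w'(y)f'\\
&-\chi\,rk(s_0)\int_0^{(\sgn y)\infty}w'(y+z)f\big(\theta(s_0+rz)-\phi\big)\,dz.
\end{align*}
Integrate in $y$. The second term contributes zero. The integral in the third term becomes $-\int_\R w(z)f(\theta(s_0+rz)-\phi)\,dz$, which vanishes by \eqref{eq:kernel}. By \eqref{eq:f} and \eqref{eq:wave},
\[
\int_0^\infty\mathcal G_r\,dr=k\cos b(\theta-\phi)\int_0^\infty\chi(r^2|P|)\frac{dr}{r^3}
=\frac{bk^3}{2|P|}\cdot\frac{|P|}2\int\chi(\rho)\frac{d\rho}{\rho^2}=k^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corrector}]
Only the pointwise estimate remains. We prove it at $s_0=0$, and write $m:=\mathcal MF(0)\ge|F(0)|$. On a closed curve $P(0)$ and $m$ cannot both vanish. By scaling we may thus assume $\max\{|P(0)|^{3/2},m\}=1$. Then $k$, $k_s$ and $k_{ss}$ are bounded by $C$ at $0$. By \eqref{eq:P} and \eqref{eq:zeta}, for $|y|\le M$,
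\begin{equation}\label{eq:Pdrift}
|P(s)-P(0)|\le2m|s|,\qquad|\zeta(\theta_{-ry,r})-r^2P(0)|\le2(M+1)mr^3.
\end{equation}
In particular $r\ge C^{-1}$ for all $(y,r)\in\mathcal A(0)$.

\emph{Step 1: a bound for each scale.} Let $(y,r)\in\mathcal A(0)$ and $\vartheta=\theta_{-ry,r}$. Give $\kappa^{(j)}$ the weight $j+1$. At the point $y$ we have $|\kappa^{(j)}(y)|\le Cr^{j+1}$ for $j\le2$. The first four terms in \eqref{eq:g} are sums of monomials in $\kappa,\kappa',\kappa''$ of weight at most three, with bounded coefficients. Each monomial of weight three carries an undifferentiated factor $\eta_0$ or $\xi^3$, and $\eta_0\le C\xi^3$. These terms are therefore bounded by $C(\xi^3(y)r^3+r^2)$.

For the last term, note that $|\Phi_y|\le C(1+\xi^2\kappa^2)$, and that $\kappa^2\le Cr^3$ on $[-M,M]$ by \eqref{eq:Pdrift}. H\"older's inequality gives
\[
\int\xi^2\kappa^2\,dz\le\mathsf e^{2/3}\Big(\int_{-M}^M\kappa^2\,dz\Big)^{1/3}\le Cr,
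\]
so this term is bounded by $Cr^2$. Now \eqref{eq:Gr} and Lemma \ref{lem:overlap} show that, for any $(y_1,r_1)\in\mathcal A(0)$,
\begin{equation}\label{eq:tail}
|\mathcal G_r(0)|\le Cr_1/r^2\qquad\text{for all }r\ge r_1.
\end{equation}
Also $\mathcal G_r(0)=0$ unless $r$ occurs in $\mathcal A(0)$. Letting $r_1$ tend to the infimum of these scales, we get $|\nabla\Psi(0)|\le C$. This proves the estimate when $m\ge\delta$, for any fixed $\delta>0$.

\emph{Step 2: comparison with a wave.} Let $m\le\delta$ with $\delta$ small, so that $|P(0)|=1$. Let $\theta^*$ be the wave with the same values of $\theta,k,k_s$ at $0$. Since $k_{ss}+ck^3=F$ and $k$ is bounded on $[-4M,4M]$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:close}
\|\theta-\theta^*\|_{C^2([-4M,4M])}+|k_{ss}(0)-k^*_{ss}(0)|\le Cm.
\end{equation}
For $r\in[\frac12,2]$, the quantity $\mathcal G_r(0)$ is built by smooth operations from the values of $\theta,k,k_s,k_{ss}$ at $0$ and from integrals of smooth functions of $\theta,k$ over subintervals of $[-4M,4M]$. Hence $|\mathcal G_r(0)-\mathcal G^*_r(0)|\le Cm$ for these $r$. For all other $r$ we have $\mathcal G_r^*=0$.

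Put $r_2:=(4(M+1)m)^{-1}\in(2,\infty]$. If $r\le r_2$, then \eqref{eq:Pdrift} gives $\frac12r^2\le|\zeta|\le\frac32r^2$, so $\mathcal G_r(0)=0$ unless $r\in[\frac12,2]$. For small $\delta$, \eqref{eq:close} shows that $(0,\sqrt{3/2})\in\mathcal A(0)$. Thus \eqref{eq:tail} yields $\int_{r_2}^\infty|\mathcal G_r(0)|\,dr\le C/r_2\le Cm$. Together with Lemma \ref{lem:exact} for $\theta^*$, these bounds give $|\nabla\Psi(0)-k(0)^3|\le Cm$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm:immortal}]
Set
\[
\mathcal E_c:=\tfrac12E+(c-\tfrac12)\Psi,\qquad\text{so that}\qquad\nabla\mathcal E_c=F+(c-\tfrac12)(\nabla\Psi-k^3).
\]
The Hardy--Littlewood maximal theorem gives $\|\mathcal MF\|_2\le C\|F\|_2$ on the circle, with a constant independent of its length by scaling. By Proposition \ref{prop:corrector} we may choose $\varepsilon_0$ such that, on all closed curves,
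\[
|\mathcal E_c-\tfrac12E|\le\tfrac14E,\qquad\|\nabla\mathcal E_c-F\|_2\le\tfrac12\|F\|_2.
\]
Hence $\frac d{dt}\mathcal E_c=-\int F\,\nabla\mathcal E_c\,ds\le-\frac12\|F\|_2^2$. In particular $E(t)\le4E(0)$, so $T=\infty$ by Lemma \ref{lem:continuation}, and $\int_0^\infty\|F\|_2^2\,dt<\infty$.

Finally, let $z$ be a point on the curve. Fenchel's theorem and the homogeneity of $\mathcal E_c$ give
\[
\frac{\pi^2}L\le\mathcal E_c=-\int\nabla\mathcal E_c\IP{\gamma-z}{N}\,ds\le\frac32\|F\|_2L^{3/2}.
\]
So $L^{-5/2}\le C\|F\|_2$. Since $|L'|\le E^{1/2}\|F\|_2$, both $L^{-5}$ and $(L^{-3/2})'$ are integrable on $(0,\infty)$. Thus $L^{-3/2}$ converges, and its limit is zero.
\end{proof}

\section{Existence and nonexistence of corner shrinkers}\label{sec:shrinkers}

In this section $c>0$ and $\mu:=\sqrt{c/2}$, so that $c>2$ means $\mu>1$.

\subsection{The equation in the angle variable}

We parametrise a curve of positive curvature by its tangent angle $x$, and write primes for $d/dx=k^{-1}d/ds$. With $q:=\IP{\Sigma}{\Sigma_s}$ we have
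\begin{equation}\label{eq:hq}
h_s=-kq,\qquad q_s=1+kh,
\end{equation}
and hence $h''+h=-1/k$. The equation $F=\Lambda h$ with $\Lambda>0$ becomes
\begin{equation}\label{eq:system}
k^2k''+kk'^2+ck^3=F,\qquad F''+F=-\Lambda/k.
\end{equation}
Conversely, given a solution with $k>0$, the curve $\Sigma:=\Lambda^{-1}(-F'+iF)e^{ix}$ satisfies $\Sigma'=e^{ix}/k$ and $F=\Lambda h$. A dilation then normalises $\Lambda$ to $\frac14$. The system is invariant under reflections in $x$ and under $(k,F,\Lambda)\mapsto(\rho k,\rho^3F,\rho^4\Lambda)$.

Our argument is based on the quantity
\begin{equation}\label{eq:Gdef}
G:=-k^3(k''+\mu^2k)=k^2(k'^2+\mu^2k^2)-kF.
\end{equation}
Differentiate $F/k=k'^2+\mu^2k^2-G/k^2$ and use $(k'^2+\mu^2k^2)'=-2k'G/k^3$. This gives $(F/k)'=-G'/k^2$. One more differentiation yields
\begin{equation}\label{eq:Geq}
G'=Fk'-kF',\qquad G''+UG=g,
\end{equation}
where
\[
U:=F/k^3,\qquad g:=\Lambda-(\mu^2-1)kF.
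\]
We shall also use
\begin{equation}\label{eq:D}
D:=k'\sin\mu x-\mu k\cos\mu x,\qquad D'=-k^{-3}G\sin\mu x.
\end{equation}

At an end of a shrinker, $U$ behaves like $x^{-2}$, so the operator in \eqref{eq:Geq} has no maximum principle. The following estimate takes its place.

\begin{lem}\label{lem:key}
Let $0\le x_0<x_1\le\pi/(2\mu)$, and let $(k,F)$ be a bounded solution of \eqref{eq:system} on $(x_0,x_1]$ with $k,F>0$ and $F',G'\ge0$. Suppose that $G,G',D\to0$ as $x\searrow x_0$, and that
\[
g(x)\ge\tfrac12\bar g(x)>0\quad\text{on }(x_0,x_1],\qquad\text{where }\bar g(x):=\sup_{(x_0,x]}g.
\]
Then $G'(x_1)>0$.
\end{lem}

\begin{proof}
We have $G\ge0$, and $k'\ge0$ by \eqref{eq:Geq}. By \eqref{eq:D}, $D\le0$, so $0\le k'/k\le\mu\cot\mu x$. Then \eqref{eq:Gdef} gives
\[
0<U\le k'^2/k^2+\mu^2\le\mu^2/\sin^2\mu x.
\]
From $G''\le g$ we get $G\le\frac12\bar gx^2$. The function $\sin^{-2}z-z^{-2}$ is increasing on $(0,\pi/2]$, and so it is at most $1-4/\pi^2<\frac35$. Therefore
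\[
-G''=UG-g\le\frac{\bar g}2\Big(\frac{\mu^2x^2}{\sin^2\mu x}-1\Big)\le\frac3{10}\bar g(x_1)\mu^2x^2.
\]
Suppose that $G'(x_1)=0$. Then
\[
G(x_1)=-\int_{x_0}^{x_1}(x-x_0)G''\,dx\le\frac3{40}\bar g(x_1)\mu^2x_1^4.
\]
Since $U(x_1)\le\pi^2/(4x_1^2)$ and $\mu x_1\le\pi/2$, we obtain
\[
(UG)(x_1)\le\frac{3\pi^4}{640}\bar g(x_1)<\frac12\bar g(x_1)\le g(x_1).
\]
So $G''(x_1)>0$, which contradicts $G'\ge0$ to the left of $x_1$.
\end{proof}

\subsection{Existence for \texorpdfstring{$c>2$}{c>2}}

Assume $\mu>1$. We first avoid the singular endpoint by shooting from a small $\epsilon>0$, with the data
\begin{equation}\label{eq:data}
(k,k',F,F')(\epsilon)=(\sin\mu\epsilon,\ \mu\cos\mu\epsilon,\ \mu^2\sin\mu\epsilon,\ \mu^3\cos\mu\epsilon).
\end{equation}
For these data $G=G'=D=0$ at $\epsilon$.

\begin{lem}\label{lem:shooting}
There are $\Lambda>0$ and $X\in(\epsilon,\pi/(2\mu))$ such that the solution of \eqref{eq:system}, \eqref{eq:data} exists on $[\epsilon,X]$, satisfies $k',F',G'\ge0$ there, and has $k'(X)=F'(X)=0$.
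\end{lem}

\begin{proof}
Call $\Lambda>0$ \emph{admissible} if the solution exists with $k>0$ up to a first zero $X$ of $F'$, and $G'\ge0$ on $[\epsilon,X]$. Call it \emph{strictly admissible} if moreover $G'>0$ on $(\epsilon,X]$.

Let $\Lambda$ be admissible. Then $G,k'\ge0$, and $g$ is strictly decreasing. As $G''\le g$ and $G'\ge0$, we must have
\begin{equation}\label{eq:g_positive}
G''(\epsilon)=g(\epsilon)=\Lambda-(\mu^2-1)\mu^2\sin^2\mu\epsilon>0.
\end{equation}
By \eqref{eq:D}, $D<0$ for $\epsilon<x\le\min\{X,\pi/(2\mu)\}$. Since $k'\ge0$, this forces $X<\pi/(2\mu)$. Both $k$ and $F$ are concave and nondecreasing, so $(k,k',F,F')$ stays in a compact subset of $\{k>0\}$ independent of $\Lambda$. Since $F''<0$, continuous dependence shows that the admissible set is closed. By \eqref{eq:g_positive} it is bounded away from $0$.

The strictly admissible set is open, because $G''(\epsilon)>0$ and $F''(X)<0$. It contains all large $\Lambda$. Indeed, for large $\Lambda$ the function $F'$ reaches zero within distance $O(\Lambda^{-1})$ of $\epsilon$. On that interval $k,k',F$ change by $O(\Lambda^{-1})$, and $G''=\Lambda+O(1)$.

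Let $\Lambda$ be the infimum of the strictly admissible set. It is admissible but not strictly so, and thus $G'(x_1)=0$ for some $x_1\in(\epsilon,X]$. Suppose that $x_1<X$. Then $G''=0$ and $G'''\ge0$ at $x_1$. At this point $k'/k=F'/F=:\sigma>0$, so $U'=-2\sigma U$, $g'=-2\sigma(\Lambda-g)$ and $UG=g$. Hence
\[
0\le G'''(x_1)=g'-U'G=2\sigma\big(2g(x_1)-\Lambda\big).
\]
As $g$ is decreasing, $\frac12\Lambda\le g\le\Lambda$ on $[\epsilon,x_1]$. Lemma \ref{lem:key} now gives $G'(x_1)>0$, a contradiction. So $x_1=X$, and $k'(X)=0$ by \eqref{eq:Geq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}, existence]
Extend the solution of Lemma \ref{lem:shooting} to $[0,\epsilon]$ by $k=\sin\mu x$ and $F=\mu^2\sin\mu x$. The first equation in \eqref{eq:system} still holds there. Rescale so that $k(X)=1$. Then $k$ and $F$ are $C^1$, concave, nondecreasing and zero at $0$, so
\[
x/X\le k\le1,\qquad F\ge F(X)\,x/X.
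\]
We derive bounds independent of $\epsilon$.

Since $(k^2)''=2F/k-4\mu^2k^2\ge-4\mu^2$, we have $0=k(0)^2\ge1-2\mu^2X^2$. Thus $X$ is bounded below. On $[\epsilon,X]$ we have $G''\le\Lambda\le-F''$, and therefore
\[
0\le G(X)\le\tfrac12\Lambda(X-\epsilon)^2\le F(X).
\]
By \eqref{eq:Gdef}, $F(X)+G(X)=\mu^2$. It follows that $\frac12\mu^2\le F(X)\le\mu^2$ and $\Lambda\le C$. Moreover $\int_\epsilon^Xg\,dx\ge G'(X)-G'(\epsilon)=0$, which gives
\[
\Lambda\ge\frac{\mu^2-1}{X-\epsilon}\int_\epsilon^XkF\,dx\ge\frac{\mu^2(\mu^2-1)}6>0.
\]
Finally $0\le G\le\frac12\Lambda x^2$, so $|k''|+|F''|\le C/x$ by \eqref{eq:Gdef} and \eqref{eq:system}. Hence
\begin{equation}\label{eq:log}
0\le k',F'\le C(1+|\log x|),\qquad k,F\le Cx(1+|\log x|).
\end{equation}

Along a sequence $\epsilon\to0$ we obtain $\Lambda>0$, $X\in(0,\pi/(2\mu)]$ and a solution of \eqref{eq:system} on $(0,X]$ which satisfies $k\ge x/X$, \eqref{eq:log} and $k'(X)=F'(X)=0$. Reflect it about $X$, and measure arclength from that point. The resulting curve has even curvature and total curvature $2X\le\pi/\mu<\pi$.

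It is complete, since $\int_0^X dx/k=\infty$ by \eqref{eq:log}. On the half $x\le X$ we have $|dx/ds|=k\ge x/X$, so $x\le Xe^{-|s|/X}$. By \eqref{eq:log}, the functions $k$, $k_s=kk'$ and $h=F/\Lambda$ are $O(s^2e^{-|s|/X})$ as $|s|\to\infty$. Differentiating $k_{ss}=\Lambda h-ck^3$ and using \eqref{eq:hq}, we see inductively that every derivative of $k$ is $O(e^{-|s|/(2X)})$. A dilation completes the construction.
\end{proof}

\subsection{Nonexistence for \texorpdfstring{$0<c\le2$}{0<c<=2}}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}, nonexistence]
Let $\mu\le1$, and suppose that $\Sigma$ satisfies \eqref{eq:shrinker}. Let $x:=\int_s^\infty k\,ds'$, which ranges over an interval $(0,2X)$ with $2X<\pi$. Then \eqref{eq:system} holds with $\Lambda=\frac14$.

Since $F''+F<0$ and $F\to0$ at both ends, the maximum principle on an interval of length less than $\pi$ gives $F>0$. So $F$ is strictly concave, with a unique maximum point $x_*$. Comparison with $F(x_*)\cos(x-x_*)$ gives $x_*\le\pi/2\le\pi/(2\mu)$.

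\emph{Step 1: asymptotics at the end.} By \eqref{eq:hq}, $Q:=q/4$ satisfies $Q_s\to\frac14$ as $s\to\infty$, and
\[
k_{sss}+3ck^2k_s+Qk=0.
\]
Both $k$ and $k_{ss}=F-ck^3$ tend to zero, and hence so does $k_s$. In the variable $\sigma=\int Q^{1/3}ds$, the vector $\mathbf z:=(k,Q^{-1/3}k_s,Q^{-2/3}k_{ss})$ solves $\mathbf z_\sigma=(B+o(1))\mathbf z$, where $B\mathbf z=(z_2,z_3,-z_1)$. The eigenvalues of $B$ are $-1$ and $e^{\pm i\pi/3}$.

In the corresponding coordinates $(z_-,z_+)\in\R\times\mathbb C$, each cone $|z_+|\ge\delta|z_-|$ is forward invariant for large $\sigma$, and nonzero solutions in it are unbounded. As $\mathbf z\to0$, its direction must converge to the stable eigenvector $(1,-1,1)$. Using l'H\^opital's rule for $x$, we conclude that
\[
k_s\sim-Q^{1/3}k,\qquad F\sim Q^{2/3}k,\qquad x\sim Q^{-1/3}k.
\]
In particular $Q=O(|\log x|)$, $k'\sim Q^{1/3}$ and $F'=Q$. Therefore, as $x\searrow0$,
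\[
x^2U\to1,\qquad g\to\Lambda,\qquad G=O(x^{7/4}),\qquad G',D\to0.
\]

Let $\mathcal Tu(x):=\int_0^x(x-z)U(z)u(z)\,dz$. By \eqref{eq:Geq}, the function $u:=G-\frac13\Lambda x^2$ satisfies $u+\mathcal Tu=o(x^2)$. On a short interval $(0,\delta]$, the operator $\mathcal T$ has norm at most $(1+o(1))/(p(p-1))$ with respect to $\sup x^{-p}|u|$. This is less than $1$ both for $p=\frac74$ and for $p=2$. The Neumann series therefore gives $u=o(x^2)$. So $G''\to\frac23\Lambda$, and $G'>0$ near $0$.

\emph{Step 2: the contradiction.} Suppose that $G'$ has a first zero $x_1\in(0,x_*]$. On $(0,x_1]$ we have $F'\ge0$, and so $k'\ge0$. Since $\mu\le1$, the function $g$ is positive and nondecreasing there. This contradicts Lemma \ref{lem:key} with $x_0=0$. Hence $G'(x_*)>0$, that is, $k'(x_*)>0$. The same argument from the other end of $\Sigma$ gives $k'(x_*)<0$, which is absurd.
\end{proof}

\section{Closed solutions with corner singularities}\label{sec:closed}

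Fix $c>2$ and $\omega\ge1$. Let $K$ be the curvature of the shrinker in Theorem \ref{thm:blowup} as a function of arclength $y$. Choose $\nu>0$ such that $K$ and its derivatives are $O(e^{-2\nu|y|})$. We write $\|\cdot\|$ for the $L^2$ norm and $\|u\|_w:=\|e^{-\nu|y|}u\|$. Constants may now depend on $c$, $\omega$ and $K$, but not on the large parameter $R_0$ introduced below.

\subsection{Similarity variables}

Put $n:=\omega+1$. Consider curves whose curvature is even and $2\ell$-periodic in $s$, with
\begin{equation}\label{eq:closing}
\int_{-\ell}^\ell k\,ds=\frac{2\pi\omega}n.
\end{equation}
The shift by $2\ell$ acts on such a curve as a rotation of order $n$. So the curve closes after $n$ periods and has turning number $\omega$. By uniqueness, \eqref{CCDF} preserves this class, with $\ell=\ell(t)$.

Measure $s$ from the symmetry point $s=0$. A point moving normally changes its arclength coordinate at the rate
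\[
\int_0^skF\,ds'=kk_s+\beta[k],\qquad\beta[k]:=\int_0^s(ck^4-k_s^2)\,ds'.
\]
Along such a point $k_t=-F_{ss}-k^2F$. So at fixed $s$ we have $k_t=-(F_s+k^2k_s+\beta[k]k)_s$. Set
\[
\lambda:=(1-t)^{1/4}=e^{-\tau/4},\qquad y:=s/\lambda,\qquad\kappa:=\lambda k,\qquad Y:=\ell/\lambda,\qquad a:=c+\tfrac13.
\]
Then
\begin{equation}\label{eq:rescaled}
\kappa_\tau=-\kappa_{yyyy}-a(\kappa^3)_{yy}-\Big(\big(\tfrac y4+\beta[\kappa]\big)\kappa\Big)_y,\qquad Y_\tau=\tfrac14Y+\beta[\kappa](Y).
\end{equation}
The function $K$ is a stationary solution of the first equation on $\R$, since it comes from the self-similar flow $(1-t)^{1/4}\Sigma$. The linearisation at $K$, acting on even functions, is
\[
\mathcal Lv:=-v_{yyyy}-\tfrac14(yv)_y-3a(K^2v)_{yy}-(\beta[K]v)_y-(K\dot\beta_K[v])_y,
\]
where
\[
\dot\beta_K[v]:=-2K_yv+\int_0^y(4cK^3+2K_{yy})v\,dy'.
\]

\subsection{The linear estimate}

\begin{lem}\label{lem:linear}
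There are $\varrho\in(0,\frac1{10})$ and a bounded finite-rank projection $\Pi$ on the even functions in $L^2(\R)$ with the following property. Let $v$ be smooth and compactly supported on $\R\times[0,\tau_1]$, even in $y$, with $\Pi v(\tau_1)=0$. Put
\[
\mathcal Z^2:=\int_0^{\tau_1}e^{2\varrho\tau}\|v_\tau-\mathcal Lv\|_{H^{-2}}^2\,d\tau.
\]
Then, with $C$ independent of $\tau_1$,
\[
\|\Pi v(0)\|\le C\mathcal Z,\qquad\int_0^{\tau_1}e^{2\varrho\tau}\|v\|^2\,d\tau\le C\big(\|v(0)\|^2+\mathcal Z^2\big).
\]
\end{lem}

\begin{proof}
The first two terms of $\mathcal L$ generate the semigroup $v\mapsto\lambda\,(e^{-(1-\lambda^4)\partial^4}v)(\lambda\,\cdot)$. For $\tau\le1$ it gains two derivatives at the cost of a factor $C\tau^{-1/2}$. The remaining terms are bounded from $H^2$ to $L^2$ and from $L^2$ to $H^{-2}$. By Duhamel's formula, $\mathcal L$ generates a strongly continuous semigroup $S(\tau)$ on $L^2$ with
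\[
\|S(\tau)\|_{L^2\to H^2}+\|S(\tau)\|_{H^{-2}\to L^2}\le C\tau^{-1/2}\qquad(0<\tau\le1).
\]

If $z(\tau)=S(\tau)z_0$, then
\begin{align*}
\frac12\frac d{d\tau}\|z\|^2+\|z_{yy}\|^2+\frac18\|z\|^2
&=\int\Big(K\dot\beta_K[z]z_y-3aK^2zz_{yy}-\frac12\beta[K]_yz^2\Big)dy\\
&\le C\|z\|_w\|z\|_{H^2}.
\end{align*}
Hence $\frac d{d\tau}\|z\|^2+\frac15\|z\|^2\le C\|z\|_w^2$. Let $z_j\rightharpoonup0$ with $\|z_j\|\le1$. The embedding of $H^2$ into the weighted space is compact, so $\|S(\tau)z_j\|_w\to0$ for each $\tau>0$. By dominated convergence, $\limsup\|S(1)z_j\|\le e^{-1/10}$.

Thus the essential norm of $S(1)$ is at most $e^{-1/10}$. Its spectrum outside the closed disc of that radius consists of isolated eigenvalues of finite multiplicity. Choose $\varrho\in(0,\frac1{10})$ so that the circle of radius $e^{-\varrho}$ misses the spectrum, and let $\Pi$ be the Riesz projection for the part outside it. Then $\Pi$ has finite rank and commutes with $S(\tau)$, which is a group on its range. The formula $\Pi=S(-1)\Pi S(1)$ extends $\Pi$ to $H^{-2}$. For some $\delta>0$ and all $\tau>0$,
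\begin{gather*}
\|S(\tau)(1-\Pi)\|_{L^2\to L^2}+\tau^{1/2}\|S(\tau)(1-\Pi)\|_{H^{-2}\to L^2}\le Ce^{-(\varrho+\delta)\tau},\\
\|S(-\tau)\Pi\|_{H^{-2}\to L^2}\le Ce^{(\varrho-\delta)\tau}.
\end{gather*}
Apply Duhamel's formula to $(1-\Pi)v$ forwards from $0$, and to $\Pi v$ backwards from $\tau_1$. The Cauchy--Schwarz inequality and Young's convolution inequality give the two estimates.
\end{proof}

Note that $\Pi\ne0$, since changing the singular time gives $\mathcal L(yK)_y=(yK)_y$.

\subsection{Nonlinear estimates}

Fix an even $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. For a solution of \eqref{eq:rescaled} put
\[
R:=R_0e^{\tau/4},\qquad\chi:=\chi_0(y/R),\qquad K_R:=\chi K,\qquad u:=\kappa-K_R,\qquad v:=\chi u.
\]
Norms of $u$ are taken on $[-Y,Y]$, and norms of $v$ on $\R$. When $Y\ge3R$, the function $u$ is smooth on the circle obtained by identifying $\pm Y$.

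\begin{lem}\label{lem:nonlinear}
There is $\delta_0\in(0,1)$ such that, if $R_0$ is large, $Y\ge3R$ and $\|u\|\le\delta_0$, then
\begin{gather}
\|\beta[\kappa]-\beta[K]\|_{L^\infty(-Y,Y)}\le C\|u\|_{H^2}+CR^{-1},\label{eq:beta}\\
\frac d{d\tau}\|u\|^2+\|u_{yy}\|^2+\frac15\|u\|^2\le C\|v\|^2+CR^{-2},\label{eq:energy}\\
\|v_\tau-\mathcal Lv\|_{H^{-2}}\le C(\|u\|+R^{-1})\|u\|_{H^2}+CR^{-1}.\label{eq:remainder}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:rescaled},
\begin{equation}\label{eq:u}
u_\tau=-u_{yyyy}-\Big(\big(\tfrac y4+\beta[\kappa]\big)u\Big)_y-(g_2)_{yy}-(g_1)_y+g_0,
\end{equation}
where $g_2:=a(\kappa^3-K_R^3)$ and $g_1:=(\beta[\kappa]-\beta[K_R])K_R$. The term $g_0$ is the error made by $K_R$ in \eqref{eq:rescaled}. It is supported in $R\le|y|\le2R$ and is exponentially small in $R$.

Using $\|u\|_\infty^2+\|u_y\|^2\le C\|u\|\|u\|_{H^2}$ and $\|u\|\le1$, we obtain
\begin{equation}\label{eq:quadratic}
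\|g_2-3aK_R^2u\|+\|\beta[\kappa]-\beta[K_R]-\dot\beta_{K_R}[u]\|_\infty\le C\|u\|\|u\|_{H^2}.
\end{equation}
This implies \eqref{eq:beta}, and also $\|g_1\|+\|g_2\|\le C\|u\|_w+C\|u\|\|u\|_{H^2}$.

Multiply \eqref{eq:u} by $u$ and integrate over $[-Y,Y]$. The boundary term from the transport cancels the term from the motion of $\pm Y$, and the other boundary terms vanish by symmetry. Thus
\begin{align*}
\frac12\frac d{d\tau}\|u\|^2+\|u_{yy}\|^2+\frac18\|u\|^2
&=\int\Big(\frac12(\kappa_y^2-c\kappa^4)u^2-g_2u_{yy}+g_1u_y+g_0u\Big)dy\\
&\le C\|u\|_w\|u\|_{H^2}+C\|u\|\|u\|_{H^2}^2+CR^{-1}\|u\|.
\end{align*}
Since $\|u\|_w\le\|v\|+CR^{-1}\|u\|$, Young's inequality gives \eqref{eq:energy}.

For \eqref{eq:remainder}, multiply \eqref{eq:u} by $\chi$. The unbounded drift causes no error, because $\chi_\tau+\frac y4\chi_y=0$. Every other commutator contains a derivative of $\chi$, and is bounded in $H^{-2}$ by $CR^{-1}(1+\|u\|_{H^2})$. The same bound holds for the errors made in replacing $K_R$ by $K$ and $u$ by $v$ in the linear terms containing $K$, because $K$ decays exponentially. What remains is $((\beta[\kappa]-\beta[K])v)_y$ and the nonlinear parts of $g_1$ and $g_2$. These are controlled by \eqref{eq:beta} and \eqref{eq:quadratic}.
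\end{proof}

\subsection{Selection of the initial curve}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
\emph{Step 1: initial data.} By density, choose even $\varphi_1,\dots,\varphi_d\in C_c^\infty(\R)$ such that the $\Pi\varphi_j$ form a basis of the range of $\Pi$. For $p\in\R^d$ take
\[
Y(0)=4R_0,\qquad\kappa(\cdot,0)=K_{R_0}+\sum_{j=1}^dp_j\varphi_j+m(p)\quad\text{on }[-4R_0,4R_0],
\]
with the constant $m(p)$ determined by \eqref{eq:closing}. Recall that $K>0$ and $\int K<\pi\le2\pi\omega/n$. Hence there is $p_0>0$ such that, for $|p|\le p_0$ and large $R_0$, we have $0<m(p)\le C/R_0$ and $\kappa(\cdot,0)>0$. The affine map $p\mapsto\Pi v(0)$ differs from a fixed linear isomorphism by $O(R_0^{-1/2})$ on this ball. In particular,
\begin{equation}\label{eq:initial}
|p|+\|u(0)\|\le C\|\Pi v(0)\|+CR_0^{-1/2}.
\end{equation}

\emph{Step 2: an a priori bound.} Let $\delta\in(0,\delta_0)$ be small. Let $\Omega$ be the set of $(p,\tau_1)$ with $|p|<p_0$ such that the solution exists on $[0,\tau_1]$, satisfies $Y>3R$ there, and has
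\[
\mathcal X^2:=\sup_{[0,\tau_1]}e^{2\varrho\tau}\|u\|^2+\int_0^{\tau_1}e^{2\varrho\tau}\|u\|_{H^2}^2\,d\tau<\delta^2.
\]
By continuous dependence on the initial curve, $\Omega$ is open in $\R^d\times[0,\infty)$, and $H(p,\tau_1):=\Pi v(\tau_1)$ is continuous on it.

Suppose that $H(p,\tau_1)=0$. By \eqref{eq:remainder}, $\mathcal Z\le C(\delta+R_0^{-1})\mathcal X+CR_0^{-1}$. Since $2\varrho<\frac15$, estimate \eqref{eq:energy}, Lemma \ref{lem:linear} and \eqref{eq:initial} give $|p|+\mathcal X\le C(\mathcal Z+R_0^{-1/2})$. Fixing $\delta$ small and then taking $R_0$ large, we conclude that
\begin{equation}\label{eq:apriori}
|p|+\mathcal X\le CR_0^{-1/2}.
\end{equation}
By \eqref{eq:rescaled} and \eqref{eq:beta}, $\ell=\lambda Y$ then satisfies
\begin{equation}\label{eq:ell}
\int_0^{\tau_1}|\ell_\tau|\,d\tau\le C\int_0^{\tau_1}e^{-\tau/4}(1+\|u\|_{H^2})\,d\tau\le C.
\end{equation}
So $Y\ge\frac72R$ for large $R_0$. Thus all the inequalities defining $\Omega$ are strictly improved at zeros of $H$.

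\emph{Step 3: a degree argument.} The zeros of $H$ with $\tau_1$ in a compact interval form a compact subset of $\Omega$. Indeed, let $(p,\tau_1)$ be a limit of such zeros. The solution with parameter $p$ inherits \eqref{eq:apriori} and \eqref{eq:ell} for as long as it exists before $\tau_1$. Its bending energy is therefore bounded, and by Lemma \ref{lem:continuation} it exists beyond $\tau_1$. So $(p,\tau_1)\in\Omega$.

By homotopy invariance, the Brouwer degree of $H(\cdot,\tau_1)$ at $0$ on the slice of $\Omega$ is independent of $\tau_1$. For $\tau_1=0$ the map is an affine isomorphism whose zero is $O(R_0^{-1/2})$, so the degree is $\pm1$. Hence $H(\cdot,\tau_1)$ has a zero for every $\tau_1$. Let $p$ be an accumulation point of these zeros as $\tau_1\to\infty$. As above, the corresponding solution exists for all $\tau\ge0$ and satisfies \eqref{eq:apriori} and \eqref{eq:ell} with $\tau_1=\infty$. In particular,
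\[
E(t)=n\lambda^{-1}\|\kappa\|^2\sim n\|K\|^2(1-t)^{-1/4},
\]
so $T=1$.

\emph{Step 4: the shape of the singularity.} Integrating the estimate in Lemma \ref{lem:continuation} gives $\|\partial_y^j\kappa\|\le C_j$ for all $j$. By interpolation,
\begin{equation}\label{eq:smooth}
\|u\|_{H^j}\le C_jR_0^{-1/4}e^{-\varrho\tau/2}.
\end{equation}
So $\kappa\to K$ locally smoothly. The point $\gamma(0,t)$ moves along its fixed normal $N_0$ with velocity $-\lambda^{-3}(\frac14h_\Sigma(0)+o(1))N_0$. It therefore has a limit $z$, and $\lambda^{-1}(\gamma(0,t)-z)\to h_\Sigma(0)N_0$. Since $\Sigma(0)=h_\Sigma(0)N_\Sigma(0)$ by symmetry, this proves (2).

Normalise the tangent angle by $\theta(0,t)=0$, and write
\[
\theta(s,t)=\int_0^{s/\lambda}K_R\,dy+\psi(s,\tau),\qquad\psi:=\int_0^{s/\lambda}u\,dy.
\]
By \eqref{eq:ell}, $\ell$ converges and $\ell=4R_0+O(1)$. By reflection about $\pm Y$, the bounds \eqref{eq:smooth} hold throughout $|s|\le\frac92R_0$. There \eqref{eq:u} gives, at fixed $s$,
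\[
\psi_\tau=-u_{yyy}-\beta[\kappa]u-(g_2)_y-g_1+\int_0^yg_0\,dy'=O\big(R_0^{-1/4}e^{-\varrho\tau/2}\big).
\]
Thus $\psi$ converges uniformly to a continuous function. The first term in $\theta$ converges boundedly to $X\sgn s$, where $X:=\frac12\int K\in(0,\frac\pi2)$. The limiting angle therefore has exactly one jump in each period, of size $2X$. This proves (1).

Finally let $\omega=1$. The last estimate and the form of the initial data show that, as $R_0\to\infty$,
\[
\theta(s,t)=\int_0^{s/\lambda}K\,dy+\Big(\frac\pi2-X\Big)\frac s{4R_0}+o(1)
\]
uniformly for $0\le s\le\ell(t)$ and $0\le t<1$. Also $\kappa>0$ for $|y|\le1$ by \eqref{eq:smooth}. Hence, for large $R_0$, we have $0<\theta<\pi$ and $\int_0^s\cos\theta\,ds'>0$ for $0<s\le\ell$. The arc $0<s<\ell$ is therefore injective, and lies in one open quadrant cut out by the two symmetry axes. Its four reflected copies form an embedded curve, which proves (3).
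\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The range of immortality}

\begin{proof}[Proof of Corollary \ref{cor:range}]
In view of Theorems \ref{thm:immortal} and \ref{thm:blowup}, it remains to find a singular solution for each $c<\frac29$. The lemniscate of Bernoulli, $r^2=\cos2\varphi$ in polar coordinates, satisfies $k_{ss}=-\frac29k^3$ and $k^3=-27h$; see \cite{EGMWW15} and \cite[Section 4.2]{MW26}. Thus $F=(6-27c)h$, and the curve evolves by the dilation factor $(1-4(6-27c)t)^{1/4}$. This vanishes in finite time when $c<\frac29$.
\end{proof}

By Lemma \ref{lem:continuation}, it also follows that no Lyapunov functional can bound the bending energy from above when $c\notin[\frac29,2]$. Each end of this interval is marked by a classical curve that neither shrinks nor expands: the stationary lemniscate at $c=\frac29$, and the translating grim reaper at $c=2$. This suggests the following question.

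\begin{prob}
Is every closed solution of \eqref{CCDF} immortal when $\frac29\le c\le2$?
\end{prob}

The construction of Section \ref{sec:lyapunov} needs only that $\cos\Theta$ has nonzero mean. By \cite[Theorem 1.1]{MW26} this holds for all $c>\frac29$, since no wave closes up in that range. Proposition \ref{prop:corrector} is therefore valid on every compact subinterval of $(\frac29,\infty)$. Closeness to $\frac12$ is used only to absorb its two error terms.

\subsection{Stability of corners}

Our initial curves are obtained by adjusting finitely many parameters, and we have not counted the unstable eigenvalues of $\mathcal L$.

\begin{prob}
Let $c>2$. Does an open set of closed curves develop corners? Does this happen for curves arbitrarily close to the round circle, which is unstable for $c>\frac32$ by \cite{MW26}?
\end{prob}

\end{document}
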